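# A short proof of Byott's classification of insoluble transitive subgroups of holomorphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byott classified the irreducible insoluble transitive subgroups with soluble point stabilisers in the holomorph of a finite soluble group: they are wreath products $\mathrm{GL}_3(2)\wr H$. We give a short proof of the full theorem, including existence, uniqueness and the consequence for regular subgroups. An elementary fixed-point lemma splits the action into a product of actions of simple groups. The same lemma shows that, in each factor, a point is determined by its stabiliser. Counting stabilisers then identifies the factors.

## 1. Introduction

All groups are finite. The holomorph $\mathrm{Hol}(N)=N\rtimes\mathrm{Aut}(N)$ consists of the permutations $g\colon x\mapsto a\,\bar g(x)$ of $N$, where $a\in N$ and $\bar g\in\mathrm{Aut}(N)$. Let $G\le\mathrm{Hol}(N)$ be transitive. A subgroup $M\le N$ is *invariant* if $\bar g(M)=M$ for all $g\in G$. It is *admissible* if $M_*=\{g\in G: g(1)\in M\}$ is a subgroup of $G$.

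Call $(G,N)$ a *solution* if $N$ is soluble and $G\le \mathrm{Hol}(N)$ is transitive and insoluble, with soluble point stabilisers. A solution is *irreducible* if $1$ and $N$ are the only invariant normal subgroups of $N$.

Let $E=\mathbb F_8=\mathbb F_2(\zeta)$, where $\zeta^3=\zeta+1$, regarded as a vector space over $\mathbb F_2$. Let $\Gamma=\langle\sigma,\tau\rangle\le\mathrm{AGL}(E)$, where
$$\sigma(x)=\zeta x,\qquad \tau(a+b\zeta+c\zeta^2)=(a+1)+c\zeta+b\zeta^2\quad(a,b,c\in\mathbb F_2).$$
For $H\le \mathrm{Sym}(r)$, the group $\Gamma\wr H=\Gamma^r\rtimes H$ acts affinely on $E^r$, with $\Gamma^r$ acting coordinatewise and $H$ permuting the coordinates.

**Theorem A** (Byott [3, Theorems 3.6 and 3.7]).

1. *We have $\Gamma\cong\mathrm{GL}_3(2)$. For every $r\ge1$ and every soluble transitive $H\le\mathrm{Sym}(r)$, the pair $(\Gamma\wr H,E^r)$ is an irreducible solution. Its only admissible subgroups are $0$ and $E^r$.*
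2. *Every irreducible solution $(G,N)$ is carried to one of these by an isomorphism $N\to E^r$. In particular, $N$ is elementary abelian of order $2^{3r}$, and every non-abelian composition factor of $G$ is $\mathrm{GL}_3(2)$.*
3. *If $(G,N)$ and $(G^*,N)$ are irreducible solutions with $G\cong G^*$, then $G$ and $G^*$ are conjugate under $\mathrm{Aut}(N)$.*

**Theorem B** (Byott [3, Theorem 3.2]). *Let $N$ be soluble and let $G\le\mathrm{Hol}(N)$ be regular and insoluble. Suppose that $M_*$ is soluble for every proper admissible subgroup $M$ of $N$. Then every maximal normal subgroup of $N$ has index $2$. Moreover, $G/K\cong\mathrm{GL}_3(2)\wr H$ for some soluble $K\trianglelefteq G$, some $r\geq 1$ and some soluble transitive $H\le\mathrm{Sym}(r)$.*

### Previous work

Theorem B describes the minimal counterexamples to Byott's conjecture that regular subgroups of the holomorph of a soluble group are soluble. Di Matteo, Ferrara and Trombetti [5] have since disproved the conjecture. Damele [4] has used Theorem B to prove it when $[N,N]$ is nilpotent.

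The only proof of these theorems that I know in the literature is Byott's [3, §§3–9]. It extends scalars to a splitting field, decomposes a module for the socle into tensor products, and derives an inequality between representation degrees and orders of automorphism groups. This inequality is analysed using Guralnick's theorem [6], orders of outer automorphism groups, Burkhardt's results on modular representations of $\mathrm{PSL}_2(q)$, and modular Atlas data. Two remaining tensor configurations are then excluded, and a normaliser is computed with block matrices.

Baumeister's earlier work is closely related. She studied factorisations of primitive groups, including affine ones [1], and classified groups having both a subgroup of index $p^a$ and a faithful irreducible $\mathbb F_p$-module of dimension at most $a$ [2]. This broader setting includes ours once translations have been excluded. I cite these two papers from memory and for credit only; nothing below uses them.

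### What is new

The new contribution is the proof, specifically Step 2 of §3 and the counting argument in Lemma 3. They replace the splitting fields, the tensor products, the inequality, and all the data on modular representations and outer automorphisms. Lemma 2 and Step 3 replace the matrix calculations. The opening reductions and the deduction of Theorem B follow [3].

Besides textbook group theory, we use Clifford's theorem that a semisimple module remains semisimple on restriction to a normal subgroup. We also use the following result, as Byott does. Both proofs depend on the classification of finite simple groups through it.

**Guralnick's theorem** [6, Theorem 1]. *Let $T$ be a non-abelian simple group with a proper subgroup $R$ of prime-power index $m$. Then one of the following holds.*

- *(a) $T=A_m$ and $R\cong A_{m-1}$.*
- *(b) $T=\mathrm{PSL}_k(q)$, $R$ is the stabiliser of a projective point or hyperplane, and $m=(q^k-1)/(q-1)$.*
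- *(c) $(T,R,m)$ is $(\mathrm{PSL}_2(11),A_5,11)$, $(M_{11},M_{10},11)$, $(M_{23},M_{22},23)$ or $(\mathrm{PSU}_4(2),2^4{:}A_5,27)$.*

## 2. Three lemmas

For a module $V$ of a group $X$, write $C_V(X)$ for the space of invariant vectors and $[V,X]$ for the span of all $gv-v$. If $V$ is semisimple, then $V=C_V(X)\oplus[V,X]$. The first lemma is elementary and no doubt known.

**Lemma 1.** *Let $V$ be a finite semisimple $\mathbb F_pX$-module, and let $R\le X$ have $p$-power index. Then $C_V(R)=C_V(X)$.*

*Proof.* It suffices to show that if $V$ is irreducible and $0\ne v\in C_V(R)$, then $X$ acts trivially. Let $P$ be a Sylow $p$-subgroup of $X$. Then $X=PR$, so $Xv=Pv$. Being a $p$-group, $P$ preserves a non-zero linear form $\phi$ on $V$. This form is constant on $Pv=Xv$, which is a spanning set permuted by $X$. Hence $\phi$ is $X$-invariant. By irreducibility, $\phi$ is an isomorphism onto the trivial module. ∎

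For $X\le\mathrm{AGL}(V)$, module terminology and the symbols $C_V(X)$ and $[V,X]$ refer to the action of the linear parts $\bar g$. Orbits, fixed points and stabilisers $X_x$ refer to the affine action. If $X$ fixes a point $x$, then its set of fixed points is $x+C_V(X)$. The kernel of $g\mapsto\bar g$ is abelian, so this map is injective on any non-abelian simple subgroup.

**Lemma 2.** *Let $B=\Gamma_0$ and $L=\mathrm{GL}(E)$.*

1. *The group $\Gamma$ is $2$-transitive on $E$, with $\Gamma\cong\mathrm{PSL}_2(7)\cong L$ and $|B|=21$.*
2. *The normaliser of $\Gamma$ in $L$ is $B$.*
3. *Every transitive subgroup $T\cong\mathrm{PSL}_2(7)$ of $\mathrm{AGL}(E)$ is conjugate to $\Gamma$ under $L$.*

*Proof.* (1) We use the classical identification of $\mathbb F_7\cup\{\infty\}$ with $E$, given by $i\mapsto\zeta^i$ and $\infty\mapsto0$. The group $\mathrm{PSL}_2(7)$ is generated by $i\mapsto i+1$ and $i\mapsto-1/i$. The first map becomes $\sigma$. The second is $(\infty\ 0)(1\ 6)(2\ 3)(4\ 5)$, and so becomes
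$$0\leftrightarrow1,\qquad \zeta\leftrightarrow1+\zeta^2,\qquad \zeta^2\leftrightarrow1+\zeta,\qquad \zeta+\zeta^2\leftrightarrow1+\zeta+\zeta^2,$$
which is $\tau$. Thus $\Gamma$ is $\mathrm{PSL}_2(7)$ acting on the projective line. Since $|L|=168$, taking linear parts gives an isomorphism $\Gamma\to L$. This isomorphism is the identity on $B$.

(2) By (1), $B$ is the normaliser of a Sylow $7$-subgroup of $L$, so $N_L(B)=B$. An element of $L$ normalising $\Gamma$ also normalises $\Gamma_0=B$, and hence lies in $B$.

(3) Again $g\mapsto\bar g$ is an isomorphism $T\to L$. The subgroup $T_0\le L$ has order $21$, so it too is a Sylow $7$-normaliser. After conjugating, we may assume that $T_0=B$.

Let $y\in B$ correspond to $i\mapsto2i$. Then $y(x)=x^2$ on $E$, so $y$ fixes exactly $0$ and $1$. Also $\tau y\tau^{-1}=y^{-1}$. Let $t\in T$ have linear part $\bar\tau$. Then $tyt^{-1}=y^{-1}$, so $t$ preserves $\{0,1\}$. As $\bar\tau\notin B$, we have $t(0)\neq0$. Hence $t(0)=1=\tau(0)$, and so $t=\tau$. Thus $T$ contains $\sigma$ and $\tau$, and $T=\Gamma$. ∎

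**Lemma 3.** *Let $W=\mathbb F_p^d$, and let $T\le\mathrm{AGL}(W)$ be non-abelian simple. Suppose that the stabilisers $T_w$, for $w\in W$, are soluble, have $p$-power index, and are pairwise distinct. Then $|W|=8$, $T\cong\mathrm{PSL}_2(7)$, and $T$ is transitive.*

*Proof.* Since $T$ embeds in $\mathrm{GL}(W)$, we have $d\ge2$. Apply Guralnick's theorem to each $T_w$. Solubility excludes (c). In (a) it forces $m=5$, which is case (b) for $\mathrm{PSL}_2(4)$. In (b), the stabiliser has $\mathrm{PSL}_{k-1}(q)$ as a section, so either $k=2$, or $k=3$ and $q\le3$.

The pair $(k,q)$ is the same for all $w$. Indeed, the only coincidences among these groups are $\mathrm{PSL}_2(4)\cong\mathrm{PSL}_2(5)$ and $\mathrm{PSL}_2(7)\cong\mathrm{PSL}_3(2)$, and in each of them the two values of $m$ are coprime.

If $k=3$, then $m=p\in\{7,13\}$, and there are only $2p$ point and hyperplane stabilisers. As the $T_w$ are distinct, $p^d\le2p$, contradicting $d\ge2$.

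So $T=\mathrm{PSL}_2(q)$ with $q\ge4$. There are only $q+1$ possible stabilisers, each of index $q+1$. Hence $p^d=q+1$, and $T$ acts transitively on $W$, as it does on the projective line.

It follows that $T_0=U\rtimes D\le\mathrm{GL}(W)$, where $U$ is abelian and transitive on $W\setminus\{0\}$, the group $D$ acts faithfully on $U$ by conjugation, and $|D|\ge(q-1)/2$. The subring $F$ of $\mathrm{End}(W)$ generated by $U$ is commutative and acts irreducibly. It is therefore a field of order $p^d$. Conjugation embeds $D$ in $\mathrm{Aut}(F)$, which has order $d$. Thus
$$5\le p^d=q+1\le2d+2.$$
The only solution is $p^d=8$, so $q=7$. ∎

## 3. Proof of Theorem A

### Classification: part 2

Let $(G,N)$ be an irreducible solution. Then $N$ is non-trivial, soluble and characteristically simple. So $N$ is a vector space $V$ over some $\mathbb F_p$, we have $G\le\mathrm{AGL}(V)$, and $V$ is an irreducible $G$-module.

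**Step 1: a minimal normal subgroup.** The translations in $G$ form a submodule of $V$. This submodule is not $V$, since otherwise $G=V\rtimes G_0$ would be soluble. So it is zero, and $V$ is a faithful $G$-module.

Let $S$ be a minimal normal subgroup of $G$. Then $C_V(S)$ is a proper submodule, so $C_V(S)=0$. In particular, $S$ is not a $p$-group. The orbits of a normal subgroup of a transitive group all have the same length, so the $S$-orbits have length $p^a>1$ for some $a$. Hence $p$ divides $|S|$, and $S$ cannot be elementary abelian. Therefore
$$S=T_1\times\dots\times T_r,$$
where the $T_i$ are non-abelian simple groups permuted transitively by $G$. As $T_i\trianglelefteq S\trianglelefteq G$, every $T_i$-orbit has $p$-power length, and $V$ is a semisimple $T_i$-module by Clifford's theorem.

**Step 2: splitting the action.** By Lemma 1, for every $x\in V$,
$$\text{the set of fixed points of }(T_i)_x\text{ is }\;x+C_V(T_i).\tag{$*$}$$
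Put $W_i=V/C_V(T_i)$. Since $C_V(T_i)$ is an $S$-submodule, $S$ acts affinely on $W_i$. For $j\ne i$, the group $T_j$ commutes with $(T_i)_x$, so it preserves the coset in $(*)$. As $x$ is arbitrary, $T_j$ acts trivially on $W_i$.

The natural linear map
$$V\longrightarrow W_1\oplus\dots\oplus W_r$$
respects the affine actions of $S$ and has kernel $C_V(S)=0$. The subspace $[V,T_i]$ maps onto $W_i$ by semisimplicity. It maps to zero in each other $W_j$, because $T_i$ acts trivially there. So the map is an isomorphism, and it identifies $[V,T_i]$ with $W_i$.

Under this identification $T_i$ acts on the $i$th coordinate alone, so $T_i\le\mathrm{AGL}(W_i)$. Its point stabilisers on $W_i$ are the groups $(T_i)_x$, which are soluble and have $p$-power index. By $(*)$, each of them fixes exactly one point of $W_i$. Hence distinct points of $W_i$ have distinct stabilisers.

**Step 3: recovering $G$.** By Lemma 3 and Lemma 2(3), there are linear isomorphisms $W_i\to E$ carrying $T_i$ to $\Gamma$. We may therefore assume that $V=E^r$ and $S=\Gamma^r$. In particular, $S$ is transitive, so $G=SG_0$.

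Let $g\in G_0$. It is linear and permutes the $T_i$ by conjugation, so it permutes the summands $[V,T_i]$. Thus $g=(g_1,\dots,g_r)\pi$, where $g_i\in\mathrm{GL}(E)$ and $\pi\in\mathrm{Sym}(r)$ permutes the coordinates. Both $g$ and $\pi$ normalise $\Gamma^r$, so each $g_i$ normalises $\Gamma$. By Lemma 2(2), each $g_i$ lies in $B$. Hence $(g_1,\dots,g_r)\in S$ and $\pi\in G$.

It follows that $G=\Gamma\wr H$, where $H=G\cap\mathrm{Sym}(r)$. The group $H$ is soluble because it lies in $G_0$. It is transitive because $G$ permutes the $T_i$ transitively.

### Existence: part 1

Let $G=\Gamma\wr H$ with $H$ soluble and transitive. By Lemma 2, $\Gamma\cong\mathrm{GL}_3(2)$, the group $G$ is insoluble and transitive on $E^r$, and $G_0=B\wr H$ is soluble.

Suppose that a subgroup $M\le E^r$ is preserved by $G_0$ and contains a vector $v$ with $v_i\ne0$. Applying $\sigma$ in coordinate $i$ and subtracting $v$ gives a non-zero element of $M$ in the $i$th summand. Since $B$ is transitive on $E\setminus\{0\}$ and $H$ is transitive on the summands, $M=E^r$.

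Every invariant subgroup is preserved by $G_0$. So is every admissible subgroup $M$, because it is the orbit of $0$ under the group $M_*\ge G_0$. Thus $0$ and $E^r$ are the only subgroups of either kind.

### Uniqueness: part 3

In $\Gamma\wr H$, the subgroup $\Gamma^r$ is the last term of the derived series, and $H$ is the permutation group induced on its $r$ simple factors. So the abstract group determines $r$, and determines $H$ up to conjugacy in $\mathrm{Sym}(r)\le\mathrm{GL}(E^r)$. Part 3 now follows from part 2. ∎

## 4. Proof of Theorem B

Take any maximal normal subgroup of $N$. Its index is a prime $p$, so $[N,N]N^p$ is a proper characteristic subgroup of $N$. Choose $M$ maximal among the proper invariant normal subgroups containing $[N,N]N^p$.

The action of $G$ on $N$ induces a homomorphism $G\to\mathrm{Hol}(N/M)$ with transitive image. Let $K$ be its kernel. The stabiliser in $G$ of the trivial coset is $M_*$. Hence $M$ is admissible, and both $M_*$ and $K\le M_*$ are soluble. So $G/K$ is insoluble and $(G/K,N/M)$ is a solution. It is irreducible by the choice of $M$.

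By Theorem A, $G/K\cong\mathrm{GL}_3(2)\wr H$ with $H$ soluble and transitive, and the $p$-group $N/M$ has order $2^{3r}$. Thus $p=2$. ∎

## 5. A remark on insoluble stabilisers

This section is not needed for Theorems A and B. The same method proves the following statement, for which I claim no priority in view of [1, 2].

**Proposition.** *Let $V=\mathbb F_p^n$. Let $G\le\mathrm{AGL}(V)$ be transitive, with irreducible linear part, and suppose that $G$ does not contain all translations. Then some linear isomorphism $V\to E^r$ carries $G$ to $\Gamma\wr H$ for a transitive $H\le\mathrm{Sym}(r)$.*

*Proof.* Steps 1–3 apply with the references to solubility removed, once we replace Lemma 3. Write $T=T_i$ and $W=W_i=\mathbb F_p^d$, so that $d\geq 2$. The $S$-orbits have equal length and are products of orbits of the factors. Hence all $T$-orbits on $W$ have the same $p$-power length $m>1$. As before, $|W|$ is at most the number of subgroups of index $m$ in $T$.

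These subgroups form a single conjugacy class, except for $\mathrm{PSL}_k(q)$ with $k\ge3$ and for $\mathrm{PSL}_2(11)$, where they form two [6]. Note also that the number of fixed points of an affine map is zero or a power of $p$.

- For $\mathrm{PSL}_2(11)$, $M_{11}$ and $M_{23}$, we get $p^d\le2p$ with $p\in\{11,23\}$, which is impossible.
- For $\mathrm{PSU}_4(2)$, we get $|W|=27$. But $5$ divides $|T|$ and does not divide $|\mathrm{GL}_3(3)|$.
- For $A_m$, we get the natural action with $m=p^d\ge8$. A $3$-cycle fixes $m-3$ points, and $m/2<m-3<m$, which is impossible.
- For $\mathrm{PSL}_k(q)$ with $k\ge3$, a transvection has $(m-1)/q$ fixed points in each orbit. This number exceeds $1$ and is prime to $p$, so the total number of fixed points is not a power of $p$.

Only $\mathrm{PSL}_2(q)$ with $m=q+1$ remains, and the last two paragraphs of the proof of Lemma 3 apply unchanged. ∎
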